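\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=0.25em}

\def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}}
\def\bR{\mathbf{R}}
\def\bZ{\mathbf{Z}}
\def\be{\mathbf{e}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\SSup}{SS}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\title[The topological Radon transform on real Grassmannians]{The kernel and range of the topological Radon transform on real Grassmannians}
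\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the kernel, and up to torsion the range, of the Radon transform of constructible functions between any two Grassmannians of a real vector space. The range is governed by the ranks of the covectors in the characteristic cycle. We also show that an invariant transform between real partial flag manifolds is injective as soon as it is injective on the span of the Schubert cells.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
For a real vector space of dimension $n$ and integers $0 \leq p \leq q \leq n$, we study the topological Radon transform
\[R_{p,q}: \CF(\Gr_p) \rightarrow \CF(\Gr_q), \qquad (R_{p,q}\varphi)(W) = \int_{U \subset W} \varphi(U),\]
which integrates a constructible function against the Euler characteristic. We ask what information it loses, and which functions it produces.

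For $p = 1$ and $q = n-1$ the kernel consists of constant functions \cite{KP93, Sc95} (see also Section 4.3 of \cite{Al10}). Schapira's inversion formula \cite{Sc95} was generalized by Matsui \cite{Ma06}, who inverted $R_{p,q}$ when $p + q \leq n$ and $q - p$ is even. The parity restriction has no counterpart for smooth functions. It comes from the vanishing of the Euler characteristic of odd dimensional projective spaces.

We settle the odd case. More precisely we show that
\begin{enumerate}
\item\label{Result1} if $p + q \leq n$ and $q - p$ is odd, then the kernel of $R_{p,q}$ is the image of $R_{p-1,p}$ (Theorem \ref{Kernel}),
\item\label{Result2} the transforms $R_{k,k+1}$ form a complex that is exact in all degrees $k \neq n/2$ (Theorem \ref{Exact}).
\end{enumerate}

A covector on a Grassmannian is a linear map, so it has a rank. Say that a constructible function has rank $\leq r$ if this holds for every covector in the support of its characteristic cycle. Concerning the range, we show that
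\begin{enumerate}\setcounter{enumi}{2}
\item\label{Result3} a function on $\Gr_q$ has rank $\leq r$ if and only if it is of the form $\sum_{j \leq r} R_{j,q}\varphi_j$ (Theorem \ref{Rank}),
\item\label{Result4} a function $\psi$ has a nonzero multiple in the image of $R_{p,q}$ if and only if it has rank $\leq p$ and, when $q - p$ is odd, also satisfies $R_{q,q+1}\psi = 0$ (Theorem \ref{Range}).
\end{enumerate}
Statement \eqref{Result3} holds over the integers, whereas the multiple in \eqref{Result4} cannot be avoided. By duality \eqref{Result4} gives the kernel when $p + q > n$ (Theorem \ref{KernelAbove}). In particular
\begin{enumerate}\setcounter{enumi}{4}
\item\label{Result5} for $0 < p < q$, the transform $R_{p,q}$ is injective only in the cases found by Matsui.
\end{enumerate}
For other incidence relations we give a finite criterion. Namely
\begin{enumerate}\setcounter{enumi}{5}
\item\label{Result6} an invariant transform between partial flag manifolds is injective if and only if it is injective on the span of the Schubert cells (Theorem \ref{Flags}).
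\end{enumerate}

For smooth functions, the range of the Radon transform is cut out by differential equations of determinantal or Pfaffian type \cite{Jo38, Ka99}. The rank condition takes the place of these equations. Radon transforms were studied microlocally by Brylinski \cite{Br86} for sheaves on complex varieties, and by Matsui and Takeuchi \cite{MT07} for real constructible functions.

We prove \eqref{Result3} by showing that both conditions are equivalent to the vanishing of certain Whittaker integrals. For sheaves on complex varieties, the vanishing of Whittaker averages is characterized by singular support and the moment map in \cite{FR25} and in Theorem 1 of \cite{Ta26}. In the real setting the singular support of a sheaf can be much larger than the support of its characteristic cycle, so we argue with cycles directly.

The algebraic side of the proofs treats $\bR$ as a field with $-1$ elements. Fourier expansion along unipotent subgroups is a standard method for general linear groups over local and finite fields \cite{Sh74, Ze80, Ja84}. The finite field counterparts of \eqref{Result1} and \eqref{Result2} are the subject of \cite{FY90, MS00}.

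\section{Euler calculus with exponentials}
In this section we enlarge the coefficients of Euler calculus so that Fourier inversion holds.

\subsection*{Constructible functions}
`Definable' means globally subanalytic. These sets form an o-minimal structure \cite{vdD86}. They include all semialgebraic sets, and all subanalytic subsets of compact real algebraic manifolds.

For a definable set $X$, let $\CF(X)$ be the group of functions $X \rightarrow \bZ$ generated by the indicator functions of definable subsets. All integrals are against the additive Euler characteristic $\chi$, for which $\chi(\bR^d) = (-1)^d$. Integration along the fibers of a definable map preserves constructibility and satisfies Fubini's theorem (see Chapter 4 of \cite{vdD98}). In particular integrals are invariant under definable bijections.

\subsection*{Exponentials}
The next construction is the Euler characteristic version of the exponential functions of \cite{HK09, CL10}.

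Let $K$ be the quotient of $\CF(\bR)$ by the constant functions. It is a torsion free abelian group. For $s \in \bR$, let $\be(s)$ be the automorphism of $K$ given by $\theta(t) \mapsto \theta(t - s)$.

Call $\Phi: X \rightarrow K$ constructible if it is represented by an element of $\CF(X \times \bR)$. The representative is unique up to a function independent of the $\bR$-coordinate. Such functions can therefore be pulled back, integrated along fibers, multiplied by elements of $\CF(X)$, and multiplied by $\be(h)$ for a definable function $h: X \rightarrow \bR$. Fubini's theorem continues to hold.

Embed $\bZ \subset K$ by sending $1$ to the indicator function of $\{0\}$. There is a retraction
\beq\label{Retraction} K \rightarrow \bZ, \qquad \theta \mapsto \theta(0) - \theta(1).\eeq
Both maps preserve constructibility and commute with integration.

\subsection*{The Fourier transform}
Let $A$ be a finite dimensional real vector space and $\Phi: A \rightarrow K$ be constructible. For $\xi \in A^*$ put
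\[\widehat{\Phi}(\xi) \coloneqq \int_{a \in A} \be(\xi(a))\Phi(a).\]
If $\Phi$ is integer valued, then $\widehat{\Phi}(\xi)$ is the class of the function $t \mapsto \int_{\xi(a) = t} \Phi(a)$.

\begin{lemma}\label{Fourier}
The following identities hold.
\begin{enumerate}[label=(\alph*)]
\item\label{Fourier1} If $h$ is a nonconstant affine function on an affine space and $\theta \in K$, then $\int \be(h)\theta = 0$.
\item\label{Fourier2} For $a \in A$, we have $\Phi(a) = (-1)^{\dim A}\int_{\xi \in A^*} \be(-\xi(a))\widehat{\Phi}(\xi)$.
\item\label{Fourier3} For a subspace $B \subset A$ and $\eta \in B^*$, we have
\[\int_{a \in B} \be(\eta(a))\Phi(a) = (-1)^{\dim A/B}\int_{\xi|_B = \eta} \widehat{\Phi}(\xi).\]
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{Fourier1}, choose a representative of $\theta$. Then $\int_a \theta(t - h(a)) = \pm\int_{\bR} \theta$ is independent of $t$.

For \ref{Fourier2} and \ref{Fourier3}, insert the definition of $\widehat{\Phi}$ as an integral over $a' \in A$, and integrate over $\xi$ first. By \ref{Fourier1} the inner integral vanishes unless $a' = a$ (respectively $a' \in B$). In the remaining case its integrand is constant on an affine space of dimension $\dim A$ (respectively $\dim A/B$).
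\end{proof}

\section{Characteristic cycles}
In this section we show that the Fourier transform of a function vanishes in the directions that its characteristic cycle avoids.

\subsection*{Singular support}
On a real analytic manifold, the characteristic cycle $\CC$ is an isomorphism from subanalytically constructible functions to conic Lagrangian cycles (Theorem 9.7.11 of \cite{KS90}). Write $\SSup(\varphi)$ for the support of $\CC(\varphi)$.

Characteristic cycles commute with proper pushforward and with pullback along submersions (Propositions 9.4.2 and 9.4.3 of \cite{KS90}). By the construction of these operations in Section 9.3 of \cite{KS90}, this gives the following estimate.
\begin{enumerate}
\item[($\star$)] Let $X \xleftarrow{f} Q \xrightarrow{g} Y$ be analytic maps, with $f$ a submersion and $g$ proper. For every $\omega \in \SSup(g_*f^*\varphi)$, there are $\eta \in \SSup(\varphi)$ and a point of $Q$ at which $g^*\omega = f^*\eta$.
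\end{enumerate}

\subsection*{Support of the Fourier transform}
The next proposition is a counterpart for functions of Tamarkin's description of the Fourier transform of sheaves \cite{Ta18}. Its proof uses projective duality to control the contribution from infinity.

\begin{proposition}\label{Cutoff}
Let $\Omega \subset A^* - \{0\}$ be open and stable under $\bR^{\times}$. If $\psi \in \CF(A)$ and $\SSup(\psi)$ is disjoint from $A \times \Omega$, then $\widehat{\psi}$ vanishes on $\Omega$.
\end{proposition}
\begin{proof}
Extend $\psi$ by zero to $P \coloneqq \bP(A \oplus \bR)$. Consider the hypersurface
\[Q \coloneqq \{([a : s], \xi, t) \mid \xi(a) = st\} \; \subset \; P \times \Omega \times \bR.\]
The differential of its equation in the variables $(\xi, t)$ is $(a, -s) \neq 0$. So $Q$ is smooth and $f: Q \rightarrow P$ is a submersion. The projection $g: Q \rightarrow \Omega \times \bR$ is proper, and
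\[\theta \coloneqq g_*f^*\psi \quad \text{is given by} \quad \theta(\xi, t) = \int_{\xi(a) = t}\psi(a).\]

Let $\omega \in \SSup(\theta)$. By ($\star$) there is $\eta \in \SSup(\psi)$ such that $\omega - \eta$ is conormal to $Q$. In an affine chart of $P$ this reads
\[\omega - \eta = \lambda \, d(\xi(a) - st) \quad \text{for some } \lambda \in \bR.\]
The $dt$-component of $\omega$ is $-\lambda s$. If it were nonzero, then $\lambda \neq 0$ and we could use the chart $s = 1$. There $\eta = -\lambda\xi$ would lie in $\Omega$, contrary to the hypothesis.

Thus the $dt$-component vanishes on $\SSup(\theta)$. By Lemma \ref{Constant} below, $\theta$ is independent of $t$.
\end{proof}

\begin{lemma}\label{Constant}
Let $\theta$ be a subanalytically constructible function on $\Omega \times \bR$. If the $dt$-component $\tau$ vanishes on $\SSup(\theta)$, then $\theta$ is independent of $t$.
\end{lemma}
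\begin{proof}
Put $\Lambda \coloneqq \SSup(\theta)$ and $d \coloneqq \dim \Omega + 1$. The Hamiltonian flow of $\tau$ is translation $T_u$ in the variable $t$. Its generator is tangent to the smooth locus of $\Lambda$, because that locus is Lagrangian and $\tau$ vanishes on it.

Fix $u_0 > 0$, and let $\Lambda'$ be the image of the proper map
\[\Lambda \times [0, u_0] \rightarrow T^*(\Omega \times \bR), \qquad (\omega, u) \mapsto T_u\omega.\]
This map has rank $\leq d$ over the smooth locus of $\Lambda$, and the singular locus has dimension $< d$. Hence $\Lambda'$ is a closed subanalytic set of dimension $\leq d$.

The maps $T_0$ and $T_{u_0}$ from $\Lambda$ to $\Lambda'$ are properly homotopic. So $\CC(\theta)$ and its translate have the same class in the $d$th Borel--Moore homology of $\Lambda'$. (There is no twist because $\Omega \times \bR$ is oriented.) Homologous cycles of top dimension are equal. Since $\CC$ is injective, $\theta$ equals its translate.
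\end{proof}

\section{Expansion along a hyperplane}
In this section we express the Radon transforms of an $n$-dimensional space in terms of those in dimensions $n - 1$ and $n - 2$. This drives the inductions in Sections \ref{SectionKernel} and \ref{SectionRange}.

\subsection*{Notation}
Let $V$ be a real vector space of dimension $n$, and let $\Gr_k = \Gr_k(V)$ be its Grassmannian of $k$-planes. It is empty unless $0 \leq k \leq n$.

The inductions require functions that depend on parameters. Let $M_k(V)$ be the group of constructible functions $S \times \Gr_k(V) \rightarrow K$, where $S$ is a definable set that we omit from the notation. Every statement about $M_k(V)$ is made for all $S$, and Radon transforms act separately for each value of the parameter.

Set $R_{j,k} \coloneqq 0$ if $j > k$, and abbreviate $E \coloneqq R_{k,k+1}$ for every $k$.

\subsection*{Composition}
For $j \leq k \leq l$, Fubini's theorem gives
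\beq\label{Compose} R_{k,l}R_{j,k} = \chi(\Gr_{k-j}(\bR^{l-j}))\, R_{j,l}.\eeq
By the Schubert decomposition, $\chi(\Gr_b(\bR^a))$ is the Gaussian binomial coefficient evaluated at $-1$. It is zero if $b$ and $a - b$ are both odd, and otherwise it is $\binom{\lfloor a/2 \rfloor}{\lfloor b/2 \rfloor}$. In particular
\beq\label{Parity}
R_{k,l}E = \begin{cases} R_{k-1,l} & l - k \text{ even} \\ 0 & l - k \text{ odd,}\end{cases} \qquad
ER_{k,l} = \begin{cases} R_{k,l+1} & l - k \text{ even} \\ 0 & l - k \text{ odd,}\end{cases}
\eeq
so that $E^2 = 0$. We will also need
\beq\label{TwoSteps} R_{k,l}R_{k-2,k} = (\lfloor (l-k)/2 \rfloor + 1)\, R_{k-2,l}.\eeq

\subsection*{The three components}
Suppose that $n \geq 1$, and write $V = H \oplus \bR z$. A $k$-plane not contained in $H$ has the form $U + \bR(z + v)$ for unique $U \in \Gr_{k-1}(H)$ and $v \in H/U$. Denote the value of $\Phi \in M_k(V)$ on this plane by $\Phi(U, v)$. For $\zeta \in H^*$ vanishing on $U$, put
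\[\widehat{\Phi}(U, \zeta) \coloneqq \int_{v \in H/U} \be(\zeta(v))\Phi(U, v).\]
We attach to $\Phi$ the following three components.
\begin{enumerate}
\item[-] Let $a \in M_k(H)$ be its restriction to $\Gr_k(H)$.
\item[-] Let $b \in M_{k-1}(H)$ be the function $\widehat{\Phi}(-, 0)$.
\item[-] Let $c$ be the family of functions $\widehat{\Phi}(-, \zeta)$ on $\Gr_{k-1}(\ker \zeta)$, indexed by $\zeta \neq 0$.
\end{enumerate}
Choose bases of the spaces $\ker \zeta$ that depend semialgebraically (not necessarily continuously) on $\zeta$. Then $c$ becomes an element of $M_{k-1}(\bR^{n-2})$ with parameter set $S \times (H^* - \{0\})$. For $n = 1$ the component $c$ is absent.

\begin{proposition}\label{Expand}
The map $\Phi \mapsto (a, b, c)$ is a bijection onto the set of all such triples. In these coordinates
\beq\label{ExpandRadon} R_{j,k}(a, b, c) = \big(R_{j,k}a, \;\; (-1)^{n-k}R_{j,k-1}a + R_{j-1,k-1}b, \;\; R_{j-1,k-1}c\big).\eeq
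\end{proposition}
\begin{proof}
Bijectivity follows from Lemma \ref{Fourier}\ref{Fourier2}, applied to the spaces $H/U$ and their duals. Both the transform and its inverse are integrals in definable families, so they preserve constructibility.

Let $\Phi \in M_j(V)$. A $j$-plane inside $(U, v)$ either lies in $U$, or has the form $(U', v')$ with $U' \subset U$ and $v' \in H/U'$ lifting $v$. Therefore
\[(R_{j,k}\Phi)(U, v) = (R_{j,k-1}a)(U) + \int_{U' \subset U}\int_{v' \mapsto v}\Phi(U', v').\]
Take the Fourier transform over the $(n-k)$-dimensional space $H/U$. The first term is constant in $v$. It contributes $(-1)^{n-k}(R_{j,k-1}a)(U)$ at $\zeta = 0$ and nothing elsewhere. The second term contributes $\int_{U' \subset U}\widehat{\Phi}(U', \zeta)$. This gives the last two components of \eqref{ExpandRadon}, and the first is clear.
\end{proof}

\section{The kernel}\label{SectionKernel}
In this section we compute the kernel of $R_{p,q}$ for $p + q \leq n$. The case $p + q > n$ depends on the range theorem and is treated in Theorem \ref{KernelAbove}.

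We prove both theorems below for the groups $M_k(V)$. The integer valued statements then follow by applying the retraction \eqref{Retraction}.

\subsection*{Adjacent Grassmannians}
We begin with the complex formed by the operator $E$.

\begin{theorem}\label{Exact}
The complex
\[0 \rightarrow \CF(\Gr_0) \xrightarrow{E} \CF(\Gr_1) \xrightarrow{E} \cdots \xrightarrow{E} \CF(\Gr_n) \rightarrow 0\]
is exact at $\CF(\Gr_k)$ for every $k \neq n/2$.
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n = 0$ being vacuous. Suppose that $(a, b, c) \in M_k(V)$ is killed by $E$. The second component of \eqref{ExpandRadon} gives $a = (-1)^{n-k}Eb$, and the third gives $Ec = 0$. Since $k - 1 \neq (n-2)/2$, induction gives $c = Ec'$. Using \eqref{ExpandRadon} again,
\beq\label{Primitive} (a, b, c) = E\big((-1)^{n-k}b, \, 0, \, c'\big). \qedhere\eeq
\end{proof}

\begin{example}
The middle degree must be excluded. For $n = 2$, the difference of the indicator functions of two points of $\bR\bP^1$ has integral zero but is not constant.
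\end{example}

\subsection*{Arbitrary Grassmannians}
Part \ref{KernelEven} of the next theorem is due to Matsui \cite{Ma06}. We include a proof because our induction treats both parts together.

\begin{theorem}\label{Kernel}
Let $0 \leq p \leq q$ and $p + q \leq n$.
\begin{enumerate}[label=(\alph*)]
\item\label{KernelOdd} If $q - p$ is odd, then the kernel of $R_{p,q}$ is the image of $E: \CF(\Gr_{p-1}) \rightarrow \CF(\Gr_p)$.
\item\label{KernelEven} If $q - p$ is even, then $R_{p,q}$ is injective.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $n$. The cases $p = 0$ and $p = q$ are clear, so assume that $1 \leq p < q$. Put $\epsilon \coloneqq (-1)^{n-q}$. By Proposition \ref{Expand}, an element $(a, b, c)$ of the kernel satisfies
\begin{align}
R_{p,q}a &= 0, \label{First}\\
\epsilon R_{p,q-1}a + R_{p-1,q-1}b &= 0, \label{Second}\\
R_{p-1,q-1}c &= 0. \label{Third}
\end{align}

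We start with \ref{KernelOdd}. The image of $E$ lies in the kernel by \eqref{Parity}. Conversely, \eqref{Parity} turns \eqref{Second} into
\[R_{p,q-1}(\epsilon a + Eb) = 0.\]
Part \ref{KernelEven} for $H$ gives $a = -\epsilon Eb = (-1)^{n-p}Eb$. Part \ref{KernelOdd} in dimension $n - 2$ and \eqref{Third} give $c = Ec'$. So \eqref{Primitive} holds with $k = p$.

We turn to \ref{KernelEven}. Write $q - p = 2m$ with $m \geq 1$. Induction and \eqref{Third} give $c = 0$. It remains to show that $a$ and $b$ vanish. We will apply \ref{KernelOdd} for $H$ to the pairs $(p-1, q)$, $(p, q-1)$ and, when $p \geq 2$, also $(p-2, q+1)$. Each pair has odd difference and sum $\leq n - 1$.

Applying $E$ to \eqref{Second} gives $R_{p-1,q}b = 0$. Hence $b = E\beta$ for some $\beta \in M_{p-2}(H)$. If $p = 1$ this says that $b = 0$. If $p \geq 2$, then \eqref{Parity} and \eqref{TwoSteps} give
\[mR_{p-1,q-1}b = mR_{p-2,q-1}\beta = R_{p,q-1}R_{p-2,p}\beta.\]
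By \eqref{Second} the function $\epsilon ma + R_{p-2,p}\beta$ is killed by $R_{p,q-1}$. So it lies in the image of $E$, and is killed by $R_{p,q+1}$ as well. We have $R_{p,q+1}a = ER_{p,q}a = 0$ by \eqref{First}. Thus \eqref{TwoSteps} gives
\[(m+1)R_{p-2,q+1}\beta = 0.\]
Since $K$ is torsion free, $\beta$ lies in the image of $E$. Again $b = E\beta = 0$.

Now \eqref{Second} reads $R_{p,q-1}a = 0$, so $a = E\alpha$ for some $\alpha \in M_{p-1}(H)$. Then \eqref{First} reads $R_{p-1,q}\alpha = 0$. Hence $\alpha$ lies in the image of $E$, and $a = 0$.
\end{proof}

\begin{remark}\label{InfiniteRank}
In \ref{KernelOdd} the kernel does not depend on $q$. For $p = 1$ it consists of the constants. For $p \geq 2$ it has infinite rank. Indeed it contains the indicator function of $\{W \mid W \supset U\}$ for each $U \in \Gr_{p-1}$. These sets are infinite, and any two of them share at most one point.
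\end{remark}

\section{The range}\label{SectionRange}
In this section we characterize sums of Radon transforms, first by the vanishing of Whittaker integrals and then by singular support. From this we deduce the range of a single transform and the remaining kernels.

\subsection*{Whittaker integrals}
Let $s \geq 0$. Choose $U \in \Gr_{k-s}(V)$ and vectors $w_1, \dots, w_s, \ell_1, \dots, \ell_s \in V$ that are linearly independent modulo $U$. An $s \times s$ matrix $x$ determines the $k$-plane
\beq\label{Plane} W(x) \coloneqq U + \Span\Big(w_j + \sum_i x_{ij}\ell_i \;\Big|\; 1 \leq j \leq s\Big).\eeq
For $\Phi \in M_k(V)$, we call
\[\int_{x \in \Mat_s} \be(\tr x)\Phi(W(x))\]
a `Whittaker integral of order $s$'. We make three observations.
\begin{enumerate}[label=(\roman*)]
\item\label{Obs1} Whittaker integrals of order zero are the values of $\Phi$.
\item\label{Obs2} There are no Whittaker integrals of order $s > \min(k, n - k)$.
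\item\label{Obs3} Replacing $\tr x$ by $\tr(\xi x)$, for an invertible matrix $\xi$, gives another Whittaker integral. Indeed the substitution $x \mapsto \xi^{-1}x$ just changes the basis of $\Span(\ell_i)$.
\end{enumerate}

For $r \geq -1$, let $M_k^r(V) \subset M_k(V)$ consist of the functions whose Whittaker integrals of order $r + 1$ all vanish, for every value of the parameter.

\begin{lemma}\label{Inherit}
Let $r \geq 0$. In \ref{Inherit2} and \ref{Inherit3} we use the coordinates of Proposition \ref{Expand}.
\begin{enumerate}[label=(\alph*)]
\item\label{Inherit1} If $j \leq r$, then $R_{j,k}M_j(V) \subset M_k^r(V)$.
\item\label{Inherit2} If $(a, b, c) \in M_k^r(V)$, then $a \in M_k^r(H)$ and $c \in M_{k-1}^{r-1}(\bR^{n-2})$.
\item\label{Inherit3} If $(0, b, 0) \in M_k^r(V)$ and $r < n - k$, then $b \in M_{k-1}^{r-1}(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with \ref{Inherit1}. Take $s = r + 1$ in \eqref{Plane} and fix a $j$-plane $W'$. The condition $W' \subset W(x)$ either has no solutions, or prescribes the restriction of $x$ to a subspace of $\bR^s$ of dimension $\leq j < s$. Some matrix of trace one kills this subspace. So the solutions form an affine space on which the trace is nonconstant. Fubini's theorem and Lemma \ref{Fourier}\ref{Fourier1} now show that the Whittaker integrals of $R_{j,k}\Phi$ vanish.

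Next we prove \ref{Inherit2}. Write $\Phi = (a, b, c)$. Every Whittaker integral of $a$ is one of $\Phi$. A Whittaker integral of $c$ of order $r$ is specified by $\zeta \neq 0$ and by data $U, w_1, \dots, w_r, \ell_1, \dots, \ell_r$ inside $\ker \zeta$. Let $W'(x') \subset \ker\zeta$ be the corresponding $(k-1)$-planes. The integral is
\beq\label{WhittakerC} \int_{x' \in \Mat_r}\int_{v \in H/W'(x')} \be(\tr x' + \zeta(v))\,\Phi\big(W'(x') + \bR(z + v)\big).\eeq
Choose $\ell_0 \in H$ with $\zeta(\ell_0) = 1$, and a complement $C$ to $U + \Span(w_i, \ell_i \mid i \geq 1)$ in $\ker \zeta$. For every $x'$, each class in $H/W'(x')$ has a unique representative
\[v = \gamma + \sum_{i = 0}^r x_{i0}\ell_i \quad \text{with} \quad \gamma \in C.\]

Fix $\gamma$ and put $w_0 \coloneqq z + \gamma$. Define $k$-planes $W(x)$ by \eqref{Plane}, with the indices running from $0$ to $r$. The contribution of $\gamma$ to \eqref{WhittakerC} is the integral of $\be(\tr x)\Phi(W(x))$ over the subspace
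\[B \coloneqq \{x \in \Mat_{r+1} \mid x_{01} = \cdots = x_{0r} = 0\}.\]
Every linear extension of $\tr|_B$ to $\Mat_{r+1}$ has the form $\tr(\xi x)$ with $\xi$ unitriangular. By \ref{Obs3} and Lemma \ref{Fourier}\ref{Fourier3} the contribution vanishes. Hence so does \eqref{WhittakerC}.

It remains to prove \ref{Inherit3}. The function $\Phi = (0, b, 0)$ is given by
\[\Phi(W) = \begin{cases} 0 & W \subset H \\ (-1)^{n-k}\,b(W \cap H) & W \not\subset H.\end{cases}\]
Consider a Whittaker integral of $b$ of order $r$, specified by data $U, w_1, \dots, w_r, \ell_1, \dots, \ell_r$ inside $H$. These data span a space of dimension $k - 1 + r < n - 1$. Choose $w_0 \in H$ outside of it, and put $\ell_0 \coloneqq z$. Again define $W(x)$ with the indices running from $0$ to $r$. For $y \in \bR^{r+1}$, let
\[F(y) \coloneqq \int \be(x_{11} + \cdots + x_{rr})\Phi(W(x)),\]
where the integral is over the matrices whose zeroth row is $y$.

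Then $\widehat{F}(\eta) = \int_x \be(\tr(\xi x))\Phi(W(x))$ for a triangular matrix $\xi$ with diagonal $(\eta_0, 1, \dots, 1)$. By \ref{Obs3} this vanishes whenever $\eta_0 \neq 0$. Lemma \ref{Fourier}\ref{Fourier2} shows that $F$ does not depend on $y_0$. Therefore
\[F(1, 0, \dots, 0) = F(0) = 0,\]
where the last equality holds because $W(x) \subset H$ when $y = 0$.

When $y = (1, 0, \dots, 0)$, the intersection $W(x) \cap H$ is spanned by $U$ and the vectors $w_j + \sum_{i \geq 1}x_{ij}\ell_i$ for $j \geq 1$. It does not involve $x_{10}, \dots, x_{r0}$. So $F(1, 0, \dots, 0)$ is $(-1)^{n-k+r}$ times the given Whittaker integral of $b$.
\end{proof}

With these three facts the induction closes.

\begin{proposition}\label{Generate}
For all $r \geq -1$, we have $M_k^r(V) = \sum_{j \leq r}R_{j,k}M_j(V)$.
\end{proposition}
\begin{proof}
Denote the right side by $N_k^r(V)$. It is contained in $M_k^r(V)$ by Lemma \ref{Inherit}\ref{Inherit1}. We prove the opposite inclusion by induction on $n$.

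The case $r = -1$ holds by \ref{Obs1}, and the case $r \geq k$ holds because $R_{k,k}$ is the identity. By \ref{Obs2}, the case $r > n - k$ follows from the case $r = n - k$. So assume that $0 \leq r < k$ and $r \leq n - k$. Formula \eqref{ExpandRadon} shows that
\beq\label{Absorb} (0, b, c) \in N_k^r(V) \quad \text{if} \quad b \in N_{k-1}^{r-1}(H) \text{ and } c \in N_{k-1}^{r-1}(\bR^{n-2}).\eeq

Let $(a, b, c) \in M_k^r(V)$. Lemma \ref{Inherit}\ref{Inherit2} and induction give $c \in N_{k-1}^{r-1}(\bR^{n-2})$ and $a = \sum_{j \leq r}R_{j,k}a_j$. After subtracting $(0, 0, c)$ and $\sum_j R_{j,k}(a_j, 0, 0)$, we may assume that $a$ and $c$ vanish. If $r < n - k$, then Lemma \ref{Inherit}\ref{Inherit3}, induction, and \eqref{Absorb} finish the proof.

Suppose that $r = n - k$. By \ref{Obs2} and induction,
\[M_{k-1}(H) = N_{k-1}^r(H) \quad \text{and} \quad M_k(H) = N_k^{r-1}(H).\]
Using the first equality, choose $\beta \in M_r(H)$ such that $b - (-1)^{n-k}R_{r,k-1}\beta$ lies in $N_{k-1}^{r-1}(H)$. Using the second, write $R_{r,k}\beta = \sum_{j < r}R_{j,k}\alpha_j$. By \eqref{ExpandRadon},
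\[(0, b, 0) - R_{r,k}(\beta, 0, 0) + \sum_{j < r}R_{j,k}(\alpha_j, 0, 0)\]
has the form $(0, b', 0)$ with $b' \in N_{k-1}^{r-1}(H)$. We conclude by \eqref{Absorb}.
\end{proof}

\subsection*{Functions of bounded rank}
The moment map $\mu: T^*\Gr_k \rightarrow \End(V)$ for the action of $\GL(V)$ is given by the inclusions
\[T^*_W\Gr_k = \Hom(V/W, W) \; \subset \; \End(V).\]
We say that $\psi \in \CF(\Gr_k)$ `has rank $\leq r$' if $\mu(\SSup(\psi))$ consists of endomorphisms of rank $\leq r$. This is automatic when $r \geq \min(k, n - k)$.

\begin{theorem}\label{Rank}
For $\psi \in \CF(\Gr_k)$ and $r \geq 0$ the following are equivalent
\begin{enumerate}[label=(\alph*)]
\item\label{Rank1} $\psi$ has rank $\leq r$,
\item\label{Rank2} for every family \eqref{Plane} with $s = r + 1$, the integral $\int_{\tr x = t}\psi(W(x))$ is independent of $t$,
\item\label{Rank3} $\psi = \sum_{j \leq r}R_{j,k}\varphi_j$ for some $\varphi_j \in \CF(\Gr_j)$.
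\end{enumerate}
\end{theorem}
\begin{proof}
Condition \ref{Rank2} says exactly that $\psi \in M_k^r(V)$. So \ref{Rank2} implies \ref{Rank3} by Proposition \ref{Generate} and the retraction \eqref{Retraction}.

Next we show that \ref{Rank3} implies \ref{Rank1}. Apply ($\star$) to the flag manifold $Q \subset \Gr_j \times \Gr_k$. For $\omega \in \SSup(R_{j,k}\varphi_j)$, we obtain $\eta \in T^*\Gr_j$ with the same pullback at some point of $Q$. Both projections are equivariant. Pairing with the vector fields of the action gives $\mu(\omega) = \mu(\eta)$, which has rank $\leq j$. Since $\CC$ is additive, \ref{Rank1} follows.

Last we show that \ref{Rank1} implies \ref{Rank2}. Given a family \eqref{Plane}, choose a complement $L$ to $W_0 \coloneqq W(0)$ that contains the vectors $\ell_i$. Taking graphs identifies $A \coloneqq \Hom(W_0, L)$ with an open subset of $\Gr_k$. For $W$ in this subset, the identification $T^*_W\Gr_k \simeq A^* = \Hom(L, W_0)$ comes from isomorphisms $L \simeq V/W$ and $W \simeq W_0$. Therefore it preserves rank.

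By Proposition \ref{Cutoff}, the Fourier transform of $\psi|_A$ vanishes on the open set of maps of rank $> r$. The family \eqref{Plane} is a linear subspace $\Mat_{r+1} \subset A$. An element of $A^*$ that restricts to the trace on this subspace has an invertible block of size $r + 1$, so it has rank $> r$. By Lemma \ref{Fourier}\ref{Fourier3} the Whittaker integral vanishes.
\end{proof}

\subsection*{The range of a single transform}
To pass from a sum of transforms to a single one, we divide by the Euler characteristics in \eqref{Compose}. When $q - p$ is odd some of them vanish, and a second condition appears.

\begin{theorem}\label{Range}
Let $0 \leq p \leq q \leq n$. For $\psi \in \CF(\Gr_q)$ the following are equivalent
\begin{enumerate}[label=(\alph*)]
\item\label{Range1} a nonzero integer multiple of $\psi$ lies in the image of $R_{p,q}$,
\item\label{Range2} $\psi$ has rank $\leq p$, and if $q - p$ is odd then also $E\psi = 0$.
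\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{Rank} and \eqref{Parity} show that \ref{Range1} implies \ref{Range2}.

For the converse, tensor all groups with $\bQ$. Theorem \ref{Rank} gives $\psi = \sum_{j \leq p}R_{j,q}\varphi_j$. For $j \leq k \leq q$, equation \eqref{Compose} shows that the image of $R_{k,q}$ contains that of $R_{j,q}$, provided that $k - j$ and $q - k$ are not both odd. This settles the case that $q - p$ is even.

Suppose that $q - p$ is odd and $p + q \leq n$. Sorting the terms by the parity of $j$ gives
\[\psi = R_{p,q}\varphi + R_{p-1,q}\varphi'.\]
If $p = 0$ we are done. Otherwise \eqref{Parity} gives $R_{p-1,q+1}\varphi' = E\psi = 0$, so $\varphi' = E\varphi''$ by Theorem \ref{Kernel}\ref{KernelOdd}. Then $R_{p-1,q}\varphi' = R_{p-2,q}\varphi''$ lies in the image of $R_{p,q}$.

Suppose that $q - p$ is odd and $p + q > n$. Then $q > n/2$, so Theorem \ref{Exact} gives $\psi = E\psi'$. The function $\psi'$ has rank $\leq n - q + 1 \leq p$. The even case gives $\psi' = R_{p,q-1}\varphi$, and hence $\psi = R_{p,q}\varphi$ by \eqref{Parity}.
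\end{proof}

\begin{example}
The transform $R_{1,2}$ for $n = 4$ integrates over the lines of $\bR\bP^3$. Its kernel consists of the constants. A function on the space of lines lies in its rational range if and only if its singular support consists of singular $2 \times 2$ matrices and its integral over the lines in each plane is zero.

Let $\psi$ be the indicator function of the set of lines in a fixed plane $\Pi$. It has rank $\leq 1$, and the decomposition in Theorem \ref{Rank}\ref{Rank3} is $\psi = 1 - R_{1,2}\mathbf{1}_{\Pi}$. It is not in the range of $R_{1,2}$, because $(E\psi)(\Pi) = \chi(\bR\bP^2) = 1$.
\end{example}

\begin{remark}
The multiple in Theorem \ref{Range} is needed. For $n \geq 6$, the transform $R_{2,4}$ is injective and sends the constant function $1$ to the constant function $2$. So $1$ is not in its image.
\end{remark}

\subsection*{The remaining kernels}
Let $R_{j,k}^t: \CF(\Gr_k) \rightarrow \CF(\Gr_j)$ integrate over the $k$-planes containing a given $j$-plane. It is the transpose of $R_{j,k}$ for the nondegenerate pairings $\langle \varphi, \psi \rangle \coloneqq \int \varphi\psi$.

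\begin{theorem}\label{KernelAbove}
Let $p \leq q \leq n$ and $p + q > n$. Let $\varphi \in \CF(\Gr_p)$.
\begin{enumerate}[label=(\alph*)]
\item\label{Above1} If $q - p$ is even, then $R_{p,q}\varphi = 0$ if and only if $R_{j,p}^t\varphi = 0$ for all $j \leq n - q$.
\item\label{Above2} If $q - p$ is odd, then $R_{p,q}\varphi = 0$ if and only if $R_{j,p+1}^tE\varphi = 0$ for all $j \leq n - q$.
\item\label{Above3} If $p < q$, then $R_{p,q}$ is not injective.
\end{enumerate}
\end{theorem}
\begin{proof}
The kernel of $R_{p,q}$ is the annihilator of the image of $R_{p,q}^t$. The maps $W \mapsto W^{\perp}$ identify $R_{p,q}^t$ with the transform $R_{n-q,n-p}$ for $V^*$, and they preserve the ranks of covectors. By Theorem \ref{Range}, the image of $R_{p,q}^t$ consists of functions of rank $\leq n - q$. If $q - p$ is even, it contains a nonzero multiple of every such function.

By Theorem \ref{Rank}, these functions are spanned by the images of $R_{j,p}$ for $j \leq n - q$. This proves \ref{Above1}. Part \ref{Above2} follows from \ref{Above1}, because $R_{p,q} = R_{p+1,q}E$.

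For \ref{Above3}, put $s \coloneqq n - q + 1$. Then $1 \leq s \leq \min(p, n - p)$, so there is a family \eqref{Plane} in $\Gr_p$. Let $\varphi$ be the difference of the indicator functions of $\{W(x) \mid \tr x = 0\}$ and $\{W(x) \mid \tr x = 1\}$. It is nonzero, and by Theorem \ref{Rank} it annihilates every function of rank $\leq n - q$.
\end{proof}

Combining Theorem \ref{Kernel}, Remark \ref{InfiniteRank}, and Theorem \ref{KernelAbove} gives the following.

\begin{corollary}
For $0 < p < q \leq n$, the transform $R_{p,q}$ is injective if and only if $p + q \leq n$ and $q - p$ is even.
\end{corollary}

\section{Application to other incidence relations}
In this section we reduce the injectivity of an arbitrary invariant transform to a finite computation. The first step is the construction of degenerate Whittaker models from \cite{Sh74, Ze80}, with Euler integrals in place of Haar integrals.

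\subsection*{Invariant transforms}
Let $X$ and $Y$ be partial flag manifolds of $\bR^n$. A function $\kappa \in \CF(X \times Y)$ that is invariant under $G \coloneqq \GL_n(\bR)$ defines the transform
\[T: \CF(X) \rightarrow \CF(Y), \qquad (T\varphi)(y) = \int_{x \in X}\kappa(x, y)\varphi(x).\]
Some transforms of this kind between Grassmannians are inverted in \cite{Ma11}.

Let $N$ and $N^-$ be the upper and lower unitriangular subgroups of $G$. By Schubert cells we mean the $N^-$-orbits. The transform $T$ sends the span of the indicator functions of the Schubert cells of $X$ to the corresponding span for $Y$. This restriction is a finite integer matrix.

\subsection*{The injectivity criterion}
That matrix detects whether $T$ has a kernel.

\begin{theorem}\label{Flags}
The following are equivalent
\begin{enumerate}[label=(\alph*)]
\item\label{Flags1} $T$ is injective,
\item\label{Flags2} $T$ is injective on the span of the indicator functions of the Schubert cells.
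\end{enumerate}
\end{theorem}
\begin{proof}
Clearly \ref{Flags1} implies \ref{Flags2}. Suppose that $T$ is not injective, and let $\mathcal{M} \neq 0$ be its kernel on constructible functions $X \rightarrow K$. This group is stable under translation by $G$. By Fubini's theorem it is also stable under the averages $\Phi \mapsto \int_u \be(h(u))\,u\Phi$, where $u$ runs over a definable subset of $G$ and $h$ is definable.

For $1 \leq m \leq n$, let $N_m \subset N$ consist of the matrices whose upper left $m \times m$ block is the identity. We claim that there are a nonzero $\Phi \in \mathcal{M}$ and constants $c_i \in \{0, 1\}$ such that
\beq\label{Equivariant} u\Phi = \be\Big(\sum_{m \leq i < n}c_iu_{i,i+1}\Big)\Phi \quad \text{for all } u \in N_m.\eeq

The claim is trivial for $m = n$. Suppose that it holds for some $m \geq 2$. Write $N_{m-1} = C \ltimes N_m$, where $C \simeq \bR^{m-1}$ is the subgroup given by the $m$th column. The group $\GL_{m-1}(\bR) \ltimes C$ normalizes $N_m$ and preserves the entries $u_{i,i+1}$ for $i \geq m$. So translating or averaging by this group preserves \eqref{Equivariant}. By Lemma \ref{Fourier}\ref{Fourier2} there is $\zeta \in C^*$ such that
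\[\Phi_{\zeta} \coloneqq \int_{u \in C}\be(-\zeta(u))\,u\Phi \; \neq \; 0.\]
It satisfies $u\Phi_{\zeta} = \be(\zeta(u))\Phi_{\zeta}$ for $u \in C$. After translating by $\GL_{m-1}(\bR)$, we may assume that $\zeta(u)$ is either zero or $u_{m-1,m}$. This proves the claim for $m - 1$.

Take $\Phi$ as in the claim for $m = 1$. The set on which it is nonzero is a union of $N$-orbits. Choose one of maximal dimension, and let $w$ be the coordinate flag that it contains. By the Bruhat decomposition, $N^-w$ meets $Nw$ only in $w$, and every other $N$-orbit that it meets has larger dimension. Hence the restriction of $\Phi$ to $N^-w$ is supported at $w$.

The function $\Psi \coloneqq \int_{u \in N^-}u\Phi$ lies in $\mathcal{M}$ and is constant on Schubert cells. The stabilizer of $w$ in $N^-$ is an affine space, so $\Psi(w) = \pm\Phi(w) \neq 0$. The finitely many values of $\Psi$ generate a free abelian subgroup of $K$. Applying a homomorphism from this subgroup to $\bZ$ that does not kill $\Psi(w)$, we obtain a nonzero integer combination of Schubert cells in the kernel of $T$.
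\end{proof}

\end{document}
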